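\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\overline{\mathcal H}}
\newcommand{\mm}{\overline{\mathcal M}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Alternating covers of minimal degree]{Alternating covers of minimal degree and Kepler's equation}
\author{Claude}
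\date{Autonomous unpublished manuscript}

\begin{abstract}
We count all covers of minimal degree with alternating monodromy on a general curve, allowing double transpositions as well as $3$-cycles, and we find the asymptotics of their number.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Castelnuovo, a general curve of genus $2n$ has exactly $C_n=\frac1{n+1}\binom{2n}{n}$ maps to $\bP^1$ of the least possible degree $n+1$. Their monodromy group is the symmetric group. On a general curve of genus at least $4$, the only other group that can occur for an indecomposable cover is the alternating group \cite{GM}, \cite{GS}. One is thus led to ask for the alternating analogue of Castelnuovo's count.

Call a cover $f:C\to\bP^1$ of degree $d$ \emph{alternating} if its monodromy group lies in $A_d$. Covers are always counted up to automorphisms of the target. If $C$ is general of genus $g\geq2$, then $f$ has at least $3g$ branch points, and the Hurwitz formula gives $d\geq 2g+1$. Equality holds exactly when there are $3g$ branch points and each branch cycle is a $3$-cycle or a double transposition. Magaard and V\"olklein \cite{MV} proved that both kinds occur for $g\geq3$. We denote by $\fA_{g,b}$ the number of alternating covers of degree $2g+1$ with $b$ double transpositions, and by
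$$\fB_g:=\fA_{g,0}+\fA_{g,1}+\cdots+\fA_{g,3g}$$
the number of \emph{all} alternating covers of minimal degree.

Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} raised the problem of counting these covers and solved it for \emph{odd covers}, that is, for $b=0$. They found the alternating Catalan numbers
\begin{equation}\label{fmnp}
\fA_{g,0}=16^g\sum_{i=0}^g(-2)^i\binom gi C_{2g-i}.
\end{equation}
Lian \cite{L} went on to treat arbitrary ramification indices, provided that no two ramification points lie in the same fibre. This hypothesis excludes every $b>0$. Our aim is to determine all the numbers $\fA_{g,b}$.

Let $\Cat$ be the linear form on polynomials in $x$ with $\Cat(x^{2n})=C_n$ and $\Cat(x^{2n+1})=0$. We apply it coefficientwise to power series in other variables, and use square brackets to extract coefficients. Set
$$H:=\frac{(u+x+2t)^2\bigl((x-4t)(u+x+2t)+(1-tx)(x^2-4)\bigr)}{(1-tx)^3},$$
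$$W_{g,k}:=[t^ku^k]\ (1-4t^2)\,e^{(8g+4)t^2}\,\Cat\Bigl(\frac{H^g}{1-tx}\Bigr).$$

\begin{thm}\label{main}
For $g\geq2$ and $0\leq b\leq 3g$,
$$\fA_{g,b}=8^g\sum_{k=0}^b\Bigl(-\frac32\Bigr)^{b-k}\binom{3g-k}{b-k}\frac{k!}{4^k}\,W_{g,k}.$$
In particular, the number of alternating covers of minimal degree of a general curve of genus $g$ is
$$\fB_g=(-1)^g\sum_{k=0}^{3g}\frac{k!}{(-2)^k}\,W_{g,k}.$$
\end{thm}

At $t=u=0$ we have $H=2x^2(x^2-2)$, so the case $b=0$ is (\ref{fmnp}). In genus $2$ and $3$ the numbers $\fA_{g,0},\ldots,\fA_{g,3g}$ are
\begin{align*}
g=2:\quad&512,\ 1920,\ 4320,\ 4800,\ 3600,\ 1152,\ 240;\\
g=3:\quad&32768,\ 448512,\ 3078144,\ 13117440,\ 37900800,\\
&75938688,\ 105447552,\ 97460064,\ 54879120,\ 14393160.
\end{align*}
Thus $\fB_2=16544$ and $\fB_3=402696248$. If $g\geq4$ or $b<3g$, all the covers counted have monodromy group exactly $A_{2g+1}$, see \S\ref{monodromy}. The number $\fA_{3,9}$ also includes the covers with group $GL_3(\mathbb F_2)$ found in \cite{MV}, which we do not count separately.

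\vskip 3pt

Theorem \ref{main} is extracted from a generating series that applies in every degree, with any number of double transpositions and with cycles of any length at fixed or moving points. Define power series $\sigma$ and $\gamma$ in $s$ by
$$s=\sigma e^{-\sigma^2/2},\qquad \gamma=e^{\sigma^2/2}=\sigma/s.$$
Define a Laurent series $\Xi(w)=w+O(w^{-1})$, and polynomials $U_m(\xi)$ with coefficients in $\bQ[[s]]$, by
\begin{equation}\label{curve}
w=\gamma\zeta e^{\sigma/\zeta},\qquad \Xi(w)=\gamma\bigl(\zeta+\sigma+\zeta^{-1}\bigr),\qquad \sum_{m\geq1}U_m(\xi)w^{-m}=\frac1{\Xi(w)-\xi}.
\end{equation}
For instance $U_1=1$, $U_2=\xi$ and $U_3=\xi^2-\gamma^2(1-\sigma^2/2)$. Put $F:=\sum_{m\geq2}\epsilon_mU_m$, where the $\epsilon_m$ are variables, and
$$\xi:=\gamma(2\cos\phi+\sigma),\qquad r:=1-\sigma\cos\phi,$$
$$\Omega:=\frac{2\gamma F'(\xi)^2}{r^3}\Bigl((\cos\phi-\sigma)F'(\xi)-2\gamma r\sin^2\phi\;F''(\xi)\Bigr).$$
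Given $g\geq0$ and $m_1,\ldots,m_n\geq1$, we form the power series in $s$
\begin{equation}\label{Z}
Z:=\frac{2\gamma^2}{\pi}\int_0^\pi U_{m_1}(\xi)\cdots U_{m_n}(\xi)\ \Omega^g\ \frac{\sin^2\phi}{r}\,d\phi .
\end{equation}

\begin{thm}\label{maingen}
Let $(C,p_1,\ldots,p_n)$ be a general pointed curve of genus $g$, with $2g-2+n>0$. For non-negative integers $\ba=(a_2,a_3,\ldots)$ and $b$ with total sum $3g$, let $N(\ba,b)$ be the number of covers $C\to\bP^1$ with ramification index $m_i$ at $p_i$ whose remaining ramification consists of $a_m$ points of index $m$, for each $m\geq2$, and of $b$ pairs of simple ramification points, each pair lying in one fibre. Then
$$\sum_{\ba,b}N(\ba,b)\,\epsilon^{\ba}y^b=\exp\Bigl(y\,\partial_s\partial_{\epsilon_2}-\frac32\,y\,\partial_{\epsilon_3}\Bigr)Z\ \Big|_{s=0}.$$
\end{thm}

The numbers (\ref{fmnp}) have exponential growth rate $128$. The full count is much larger, and almost all of the branch cycles of a typical cover are double transpositions.

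\begin{thm}\label{growth}
As $g\to\infty$,
$$\fB_g\sim\frac{\sqrt{30}}{50\,\pi e}\cdot\frac{(3g)!\,\bigl(64\sqrt e\bigr)^g}{g^2}.$$
The number of $3$-cycles of a uniformly chosen alternating cover of minimal degree converges in law to a Poisson variable of mean $\frac52$.
\end{thm}

Finally, an odd cover $f$ determines the theta characteristic $\mathcal O_C(\frac12\Div df)$, whose parity separates the two components of the Hurwitz space of odd covers \cite{F}. The arguments of \cite{FMNP} yield, with little extra work, the following refinement of (\ref{fmnp}).

\begin{thm}\label{spin}
Each theta characteristic on a general curve of genus $g\geq3$ arises from exactly $4^{-g}\fA_{g,0}$ odd covers of degree $2g+1$. Hence the even and the odd component have degrees $\frac12(1\pm2^{-g})\fA_{g,0}$ over $\mathcal M_g$.
\end{thm}

The proof of Theorem \ref{maingen} keeps the curve $C$ fixed and lets branch points collide. Each branch point carries a divisor class $h_i$, and two of them collide along a divisor of class $h_i+h_j$. In Section \ref{sec:rec} we find two linear recursions for the intersection numbers of these classes, with initial values supplied by \cite{L}. In Section \ref{sec:kepler} we solve them. The whole effect of the classes $h_i$ turns out to be a weight factor and a change of variable given by Kepler's equation $\phi-\sigma\sin\phi=\theta$. The four theorems are deduced in Sections \ref{sec:count}--\ref{sec:spin}.

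\vskip 3pt

Faber and Pandharipande \cite{FP} gave an algorithm that in principle computes any single number of this kind, but it does not provide formulas. Pencils with one double transposition and otherwise simple branching occur in the work of van der Geer and Kouvidakis \cite{GK}. The three ways in which two simple branch points collide are classical, see \cite{HM} and \cite{LZ}. The idea of deriving a recursion from the divisor of the leading Taylor coefficient at a ramification point is borrowed from \cite{Ga}, \cite{I} and \cite{KLZ}. We do not treat fibres with several ramification points other than double transpositions.

\section{Preliminaries}

We work over $\mathbb C$. Throughout, $(C,p_1,\ldots,p_n)$ is a general pointed curve of genus $g$ with $2g-2+n>0$.

\subsection{Special values and monodromy}\label{monodromy}
A \emph{special value} of $f:C\to\bP^1$ is a branch point or one of the points $f(p_i)$. Covers with $k$ special values depend on $k-3$ parameters. Therefore
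\begin{equation}\label{special}
\text{every cover } f:C\to\bP^1\text{ has at least } 3g+n \text{ special values.}
\end{equation}
In particular, the $3g+n$ fibres described in Theorem \ref{maingen} are distinct.

The monodromy group of an alternating cover of degree $2g+1$ is primitive. Indeed, a non-trivial block would have odd size, so at least $3$ elements. The branch cycles move at most $4$ letters, so they would preserve each block, contradicting transitivity. By Jordan's theorems \cite[\S3.3]{DM}, a primitive subgroup of $S_d$ contains $A_d$ if it contains a $3$-cycle, or if $d>8$ and it contains a double transposition. This proves the assertion on monodromy made after Theorem \ref{main}.

\subsection{Admissible covers with a fixed source}\label{admissible}
Let $I\supseteq\{1,\ldots,n\}$ be a finite set of labels, with an integer $m_i\geq1$ attached to each. The labels $1,\ldots,n$ are called \emph{fixed} and the others \emph{moving}. Consider genus $g$ covers $f$ of $\bP^1$ with points $p_i$, $i\in I$, such that $f$ has index $m_i$ at $p_i$, is unramified elsewhere, and takes distinct values $q_i=f(p_i)$. The degree $d$ is determined by the Hurwitz formula, and there are no such covers if it is not an integer.

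Let $\hh$ be the normalized stack of admissible covers compactifying this space \cite{HM}, \cite{ACV}. It is smooth and proper of dimension $|I|-3$, with normal crossing boundary. Suppose that the nodes of the source over a node of the target have indices $\nu_1,\ldots,\nu_\ell$. Before normalization, their smoothing parameters $\rho_j$ and the smoothing parameter $\tau$ of the target node are subject to the relations
\begin{equation}\label{local}
\rho_1^{\nu_1}=\cdots=\rho_\ell^{\nu_\ell}=\tau .
\end{equation}
So the divisors $\tau=0$ and $\rho_1=0$ have multiplicities $\nu_1\cdots\nu_\ell$ and $\nu_2\cdots\nu_\ell$. In intersection numbers each admissible cover is also weighted by the inverse order of its automorphism group.

Stabilizing the source with its fixed points gives a map $\hh\to\mm_{g,n}$. We write $X$ for the fibre over $(C,p_1,\ldots,p_n)$. By generic smoothness, $X$ is transverse to all boundary strata, and it is either empty or smooth of pure dimension $|I|-n-3g$.

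The source of a point of $X$ consists of $C$ and of trees of rational curves, each containing at most one fixed point. We call the image of $C$ the \emph{main component} of the target. Contracting the trees gives morphisms $p_i:X\to C$. Contracting the other components of the target gives a $\bP^1$-bundle $\cP\to X$ with sections $q_i$. Set
$$h_i:=\tfrac12\,c_1\bigl(q_i^*T_{\cP/X}\bigr),\qquad h_J:=\prod_{j\in J}h_j\quad\text{for } J\subseteq I.$$
Twice the diagonal of $\cP\times_X\cP$ is the sum of the two relative anticanonical classes. Hence
\begin{equation}\label{diagonal}
[q_i=q_j]=h_i+h_j .
\end{equation}

The universal cover induces a rational map $C\times X\dashrightarrow\cP$, regular away from the attaching points of the trees. These form a subset of codimension at least $2$ in the smooth stack $C\times X$. So, locally on $X$, the map is given by two sections of a line bundle. We obtain a morphism $X\to G^1_d(C)$, which sends a cover to the pencil of $f|_C$ with base points added at attaching points. The bundle $\cP$ is the pull-back of the tautological $\bP^1$-bundle $\cP_G$ on $G^1_d(C)$. Consequently $h_J$ is pulled back along the morphism
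$$\psi_J:X\longrightarrow\cP_G^J$$
to the fibre power, which records the pencil and the points $q_j$ for $j\in J$.

\subsection{Covers with one ramification point in each fibre}
Put $x=2\cos\theta$ and $\chi_m:=\sin m\theta/\sin\theta\in\bQ[x]$. One has
$$\Cat(P)=\frac2\pi\int_0^\pi P(2\cos\theta)\sin^2\theta\,d\theta,$$
and $\chi_1,\chi_2,\ldots$ is an orthonormal basis of $\bQ[x]$ for the pairing $\Cat(PP')$. For $F_1,F_2,F_3\in\bQ[x]$ define
$$\Theta(F_1,F_2,F_3):=-\frac{\partial_\theta\bigl(\partial_\theta F_1\cdot\partial_\theta F_2\cdot\partial_\theta F_3\bigr)}{2\sin^2\theta}.$$
This is a polynomial in $x$ of degree at most $\sum\deg F_i-2$. Let $\Theta_g(F_1,\ldots,F_{3g})$ be the sum, over the $(3g)!/6^g$ ways of distributing the $F_i$ into $g$ numbered triples, of the product of the values of $\Theta$ on the triples. We need Lian's results in the following form.

\begin{prop}\label{initial}
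If there are exactly $3g$ moving labels, then $X$ consists of
$$\Cat\Bigl(\chi_{m_1}\cdots\chi_{m_n}\cdot\Theta_g\bigl(\chi_{m_i}: i\text{ moving}\bigr)\Bigr)$$
points.
\end{prop}

\begin{proof}
For $g=0$ the number is $\int_{G(2,d+1)}\prod\sigma_{m_i-1}$, a product of special Schubert classes \cite[Theorem 1.1]{L}. By Pieri's rule this is the coefficient of $\chi_1$ in $\prod\chi_{m_i}$.

Let $g=n=1$. If $\sum m_i$ is odd, both sides vanish. If all $m_i\leq d$, then \cite[Theorem 1.3(b)]{L} states that the number is the constant term of the Laurent polynomial $\prod_{i=1}^4\partial_\theta\chi_{m_i}$ in $e^{i\theta}$. Integration by parts turns this constant term into $\Cat\bigl(\chi_{m_1}\Theta(\chi_{m_2},\chi_{m_3},\chi_{m_4})\bigr)$. If some $m_i>d$, there are no covers. The constant term vanishes too: by symmetry we may take $i=1$, and then $\deg\Theta<\deg\chi_{m_1}$.

In general we use induction on $g$. Adding fixed labels of index $1$ changes neither side, so we may assume $n\geq3$. Consider the fibre of $\hh\to\mm_{g,n}$ over a general curve $C'\cup_QE$, with $E$ elliptic and the fixed points on $C'$. This is a general point of a divisor, so every target in the fibre has a single node. Apply (\ref{special}) to $(C',p_1,\ldots,p_n,Q)$ and to $(E,Q)$. It shows that $C'$ carries at least $3g-3+n$ labelled points and $E$ at least $3$. This accounts for all labels, so every other component of the source has degree $1$. Thus $C'$ and $E$ meet, with a common index $m$, and the other nodes are unramified. By (\ref{local}), the smoothing parameter of $Q$ is a coordinate on $\hh$, so each such cover counts once. For a given triple of labels on $E$, the sum over $m$ of $\chi_m$ times the number of covers of $E$ is the value of $\Theta$ on that triple. This gives the inductive step.
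\end{proof}

\subsection{Rational covers}
For $\nu\geq1$ define $T_\nu\in\bQ[[s]]$ as follows. The number $k!\,[s^k]T_\nu$ is the weighted number of genus $0$ covers of $\bP^1$ with a marked point of index $\nu$ over $\infty$, simple branching over $k$ given points, and no other ramification. Hurwitz's formula (see \cite{GJ}) reads
\begin{equation}\label{hurwitz}
T_\nu=\frac{\nu^\nu}{\nu!}\sum_{j\geq0}\frac{(\nu+j)^{j-2}}{j!}\,s^{\nu-1+2j}.
\end{equation}

\begin{lem}\label{kernel}
We have $\Xi(w)=w+\sum_{\nu\geq1}\nu T_\nu w^{-\nu}$. Moreover, there is a Laurent series $w_0\in\frac2s(1+s\bQ[[s]])$ such that
$$w_0\,\Xi'(w_0)=\frac2s,\qquad \Xi(w_0)=\gamma\Bigl(\frac2\sigma+\sigma\Bigr).$$
\end{lem}

\begin{proof}
Taking residues in (\ref{curve}) gives
$$[w^{-\nu}]\,\Xi=-\frac1\nu[\zeta^{-1}]\,w^\nu\frac{d\Xi}{d\zeta}=\frac{\nu^{\nu-1}}{\nu!}\,s^{\nu-1}e^{\nu\sigma^2}\Bigl(1-\frac{\nu\sigma^2}{\nu+1}\Bigr).$$
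Lagrange inversion for $\sigma^2=s^2e^{\sigma^2}$ shows that the coefficient of $s^{2j}$ in the product of the last two factors is $\nu^2(\nu+j)^{j-2}/j!$. Comparison with (\ref{hurwitz}) proves the first claim.

Next, $w\,\Xi'(w)=\gamma(\zeta-\zeta^{-1})/(1-\sigma\zeta^{-1})$. Let $w_0$ be the value of $w$ at $\zeta_0=(1+\sqrt{1-\sigma^2})/\sigma$. Then $\zeta_0+\zeta_0^{-1}=2/\sigma$ and $1-\sigma\zeta_0^{-1}=\frac\sigma2(\zeta_0-\zeta_0^{-1})$, which gives both identities.
\end{proof}

For $m,m',a\geq1$, consider rational functions with marked points of indices $m,m',a$ over $0,1,\infty$ respectively, and with no further ramification over $\mathbb C$. They are finite in number up to isomorphism, and they have no automorphisms. Give each of them the weight $\prod\nu T_\nu$, where $\nu$ runs over the orders of the unmarked poles. Let $\kappa^a_{m,m'}\in\bQ[[s]]$ be the sum of the weights.

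Clearly $\kappa^a_{m,1}=\delta_{a,m}$. For $m'=2$, the Hurwitz formula allows one pole, in degree $m+1$, or two poles, in degree $m$. In suitable coordinates on source and target the function is $z^m(z-1)$ or $z^{-a}(z-1)^{-\nu}$, with $a+\nu=m$. Hence the non-zero coefficients are
\begin{equation}\label{cutjoin}
\kappa^{m+1}_{m,2}=1,\qquad \kappa^{m-\nu}_{m,2}=\nu T_\nu\quad(1\leq\nu<m).
\end{equation}

\section{Two recursions on the space of covers of a fixed curve}\label{sec:rec}

Let $\bV$ be the $\bQ$-vector space with basis $e_1,e_2,\ldots$. For tuples $\bv$ and $\bu$ of basis vectors, of lengths $n$ and $3g$, we define
$$\langle\bv\,|\,\bu\rangle:=\sum_{k\geq0}\frac{s^k}{k!}\int_Xh_J .$$
Here $X$ has fixed labels with indices given by $\bv$, moving labels with indices given by $\bu$, and a set $J$ of $k$ further moving labels of index $2$. We define $\langle\bv\,|\,\bu\,|\,e_m\rangle$ in the same way, with one more moving label $0$ of index $m$ and with integrand $h_0h_J$. The brackets extend multilinearly to $\bV[[s]]$. For entries in $\bV$ we have
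\begin{equation}\label{easy}
\langle\bv\,|\,\bu\,|\,e_2\rangle=\partial_s\langle\bv\,|\,\bu\rangle,\qquad \langle e_1,\bv\,|\,\bu\rangle=\langle\bv\,|\,\bu\rangle .
\end{equation}
The second equality holds because forgetting a fixed label of index $1$ is birational and compatible with $\psi_J$.

For an endomorphism $D$ of $\bV[[s]]$, let $D\langle\bv\,|\,\bu\rangle$ be the sum of the $n+3g$ brackets obtained by applying $D$ to one entry. Define
$$D_me_{m'}:=\sum_a(a-m)\,\kappa^a_{m,m'}\,e_a .$$

\begin{prop}\label{recursions}
Write $Y_m:=\langle\bv\,|\,\bu\,|\,e_m\rangle$. For all $m\geq1$,
\begin{align}
\langle e_2,e_m,\bv\,|\,\bu\rangle&=\sum_a\kappa^a_{m,2}\,\langle e_a,\bv\,|\,\bu\rangle,\label{recA}\\
2Y_m&=D_m\langle\bv\,|\,\bu\rangle-(2g-2)m\,\langle e_m,\bv\,|\,\bu\rangle+s\sum_a(a-m)\,\kappa^a_{m,2}\,Y_a.\label{recB}
\end{align}
\end{prop}

For the rest of this section, the moving labels of $X$ are the label $0$, the labels in $J$, and $3g$ others. Thus $\dim X=|J|+1$. At a general point of a boundary divisor, the target consists of the main component and a \emph{bubble}. The components of the source over the main component, other than $C$, are called \emph{tails}.

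\begin{lem}\label{vanishing}
Let $\Delta\subset X$ be an irreducible boundary divisor with $\int_\Delta h_J\neq0$. Then the bubble contains exactly two of the points $q_i$, and all labels lying on tails belong to $J$.
\end{lem}

\begin{proof}
If the bubble contains three or more of the $q_i$, we can vary their position on it. If a label $i\notin J$ lies on a tail, we can move $q_i$ along the main component, which deforms only that tail. Neither deformation changes $f|_C$, the attaching points of the trees, or the points $q_j$, $j\in J$, of the main component. The stable model is also unchanged, since a tree contains at most one fixed point. So $\psi_J$ has positive dimensional fibres on $\Delta$, and $\int_\Delta h_J=0$.
\end{proof}

Suppose that the bubble contains just $q_0$ and $q_i$. A component over the bubble with at most one labelled point has at most two branch points, so it contains a single node. As the source is connected, there are two possibilities.
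\begin{enumerate}
\item[(a)] The points $p_0$ and $p_i$ lie on different components. Then there are no tails, and these two components meet $C$ at distinct points, with indices $m_0$ and $m_i$.
\item[(b)] The points $p_0$ and $p_i$ lie on one component $R$. Then $R$ meets $C$ in one node, with some index $a$, and a tail is attached at each of its other nodes. The remaining components over the bubble have degree $1$.
\end{enumerate}
Let $\Delta_{i,a}$ be the sum of the divisors of type (b) on which all labels on tails belong to $J$. We take each of them with multiplicity equal to the order of vanishing of the smoothing parameter $\rho$ of $R\cap C$.

\begin{lem}\label{splitting}
For $J'\subseteq J\setminus\{i\}$, let $X'$ be the space obtained from $X$ by deleting the labels in $J'\cup\{0\}$ and replacing $m_i$ by $a$. Then
$$\int_{\Delta_{i,a}}h_J=\sum_{J'}|J'|!\,\bigl([s^{|J'|}]\,\kappa^a_{m_0,m_i}\bigr)\int_{X'}h_{J\setminus J'}.$$
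\end{lem}

\begin{proof}
Let $J'$ be the set of labels on the tails. Giving the label $i$ to the node $R\cap C$, we regard $f|_C$ as a point of $X'$. The image of $f$ under $\psi_J$ depends only on this point and on the $q_j$ for $j\in J'$, that is, on a point of the fibre power $\cP^{J'}$ over $X'$.

Over a general point of $\cP^{J'}$, it remains to choose $R$, to distribute $J'$ among the other poles of $R$, and to choose a tail at each of them. The tails at a pole of order $\nu$ are counted by $T_\nu$, and by (\ref{local}) this pole contributes a factor $\nu$ to the multiplicity of $\rho=0$. The total weight is therefore $|J'|!\,[s^{|J'|}]\kappa^a_{m_0,m_i}$. Finally, each $h_j$ with $j\in J'$ has degree $1$ on the corresponding fibre of $\cP$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{recursions}.}
We write $\equiv$ for equality of divisor classes after multiplication by $h_J$ and integration. Note that for a general point $p\in C$, the fibre $p_0^{-1}(p)$ is the space in which the label $0$ has become fixed.

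We use the following coordinates near a divisor of type (a) or (b). Let $R$ be the component containing $p_0$, and let $a$ and $\rho$ be the index and the smoothing parameter of $R\cap C$. Let $z$ and $w$ be local coordinates on $C$ and on the fibre of $\cP$, centred at this node and at its image. Along $R$ we then have
\begin{equation}\label{coords}
z=\rho z',\qquad w=\rho^aw',
\end{equation}
where $z'$ and $w'$ restrict to affine coordinates on $R$ and on the bubble.

To prove (\ref{recA}), take $m_0=2$ and let the fixed label $1$ have index $m$. The divisor $p_0^{-1}(p_1)$ is numerically equivalent to $p_0^{-1}(p)$, and it is supported on the boundary. By Lemma \ref{vanishing}, its only components that matter are of type (b) with $i=1$. Along them $z(p_0)-z(p_1)$ is $\rho$ times a unit, by (\ref{coords}). Hence $p_0^{-1}(p)\equiv\sum_a\Delta_{1,a}$. Now apply Lemma \ref{splitting} and sum over $k=|J|$.

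To prove (\ref{recB}), take $m_0=m$. The $m$-th Taylor coefficient of $f$ at $p_0$ is a rational section $\lambda$ of $p_0^*K_C^{\otimes m}\otimes q_0^*T_{\cP/X}$, with no zeros or poles off the boundary. Let $\Delta$ be a boundary divisor with $\int_\Delta h_J\neq0$. Since $0\notin J$, the point $p_0$ is not on a tail. If it is on $C$, then $\lambda$ is generically a unit along $\Delta$. Otherwise $\Delta$ has type (a) or (b), and (\ref{coords}) shows that $\lambda$ is $\rho^{a-m}$ times a unit. In type (a) we have $a=m$. Therefore
$$2h_0+(2g-2)m\cdot p_0^{-1}(p)\equiv\sum_{i,a}(a-m)\,\Delta_{i,a}.$$
Again we apply Lemma \ref{splitting} and sum over $k$. The labels $i\notin J$ contribute $D_m\langle\bv\,|\,\bu\rangle$. For $i\in J$, the new point of index $a$ carries the class $h_i$, and these labels contribute the last term of (\ref{recB}).
\hfill$\Box$

\section{Solving the recursions via Kepler's equation}\label{sec:kepler}

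The goal of this section is the following evaluation of the brackets.

\begin{thm}\label{brackets}
Put $e=\sum_{m\geq2}\epsilon_me_m$. Then $\langle e_{m_1},\ldots,e_{m_n}\,|\,e,\ldots,e\rangle=(3g)!\,Z$, with $Z$ as in \emph{(\ref{Z})}.
\end{thm}

\subsection{A differential equation}
By (\ref{cutjoin}) and Lemma \ref{kernel}, every sequence $y_1,y_2,\ldots$ satisfies
\begin{equation}\label{transform}
\sum_{m\geq1}w^{-m}\sum_a(a-m)\kappa^a_{m,2}\,y_a=w\,\Xi'(w)\sum_{a\geq1}y_aw^{-a}-y_1 .
\end{equation}
We use the kernel method. Multiply (\ref{recB}) by $w_0^{-m}$ and sum over $m$; the sum converges $s$-adically. Since $sw_0\Xi'(w_0)=2$, the series $\sum Y_aw_0^{-a}$ cancels, and we are left with
$$sY_1=\sum_mw_0^{-m}\Bigl(D_m\langle\bv\,|\,\bu\rangle-(2g-2)m\langle e_m,\bv\,|\,\bu\rangle\Bigr).$$
On the other hand, by (\ref{easy}), the case $m=1$ of (\ref{recB}) is
$$2Y_1=D_1\langle\bv\,|\,\bu\rangle-(2g-2)\langle e_1,\bv\,|\,\bu\rangle+s\,\partial_s\langle\bv\,|\,\bu\rangle.$$
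Eliminating $Y_1$, we obtain, for entries in $\bV$,
\begin{equation}\label{ode}
\partial_s\langle\bv\,|\,\bu\rangle=D\langle\bv\,|\,\bu\rangle+(g-1)\langle\eta,\bv\,|\,\bu\rangle,
\end{equation}
where
$$sD:=\frac2s\sum_mw_0^{-m}D_m-D_1,\qquad s\eta:=2e_1-\frac4s\sum_mmw_0^{-m}e_m .$$
Both right-hand sides are divisible by $s$, because $2/(sw_0)\equiv1$ modulo $s$. So (\ref{ode}) determines all brackets from their values at $s=0$.

Define a continuous $\bQ[[s]]$-linear map $L:\bV[[s]]\to\bQ[x][[s]]$ and a series $\Phi\in\bQ[x][[s]]$ by
$$\partial_s(Le_m)=L(De_m),\quad Le_m|_{s=0}=\chi_m,\qquad\qquad\partial_s\Phi=L\eta,\quad\Phi|_{s=0}=0 .$$
Then
\begin{equation}\label{ansatz}
\langle v_1,\ldots,v_n\,|\,u_1,\ldots,u_{3g}\rangle=\Cat\Bigl(e^{(g-1)\Phi}\,Lv_1\cdots Lv_n\,\Theta_g(Lu_1,\ldots,Lu_{3g})\Bigr).
\end{equation}
Indeed, the right-hand side satisfies (\ref{ode}) by the Leibniz rule, and the two sides agree at $s=0$ by Proposition \ref{initial}.

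\subsection{The series $L$ and $\Phi$}
Let $\phi$ be the solution of Kepler's equation
\begin{equation}\label{kepler}
\phi-\sigma\sin\phi=\theta,
\end{equation}
regarded as a power series in $\sigma$, and let $\xi$ and $r$ be as in the Introduction. Derivatives in $s$ and $\sigma$ are taken at fixed $\theta$. Note that $s\partial_s=\frac{\sigma}{1-\sigma^2}\partial_\sigma$ and $\partial_\sigma\phi=\sin\phi/r$.

\begin{prop}\label{identify}
We have $Le_m=U_m(\xi)$ and $\displaystyle e^\Phi=\frac{r^2\sin^2\theta}{\gamma^2\sin^2\phi}$.
\end{prop}

\begin{proof}
Since $\kappa^a_{m,1}=\delta_{a,m}$, we have $De_1=0$, so $Le_1=1$. Put $P:=Le_2\cdot Le_m-\sum_a\kappa^a_{m,2}Le_a$. Use (\ref{recA}) and (\ref{ansatz}) in genus $0$, with $\bv=(e_1,e_j)$. They give $\Cat(e^{-\Phi}P\,Le_j)=0$ for all $j$. If $P$ were non-zero, its lowest coefficient in $s$ would be orthogonal to every $\chi_j$, which is absurd. So $P=0$. By (\ref{cutjoin}) and Lemma \ref{kernel}, this says that
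$$\cU(w):=\sum_{m\geq1}Le_m\,w^{-m}=\frac1{\Xi(w)-Le_2},$$
that is, $Le_m=U_m(Le_2)$.

Write $Le_2=\gamma(2c+\sigma)$, where $c\in\bQ[x][[s]]$ has constant term $\cos\theta$. Lemma \ref{kernel} gives
$$\cU(w_0)=\frac{s}{2(1-\sigma c)},\qquad w_0\,\cU'(w_0)=-\frac2s\,\cU(w_0)^2 .$$
From the definition of $D$ and (\ref{transform}) we get
$$s\partial_s(Le_2)=\frac2s\Bigl(\frac2s\,\cU(w_0)-1\Bigr)-Le_2=\gamma\sigma\Bigl(\frac{2c^2}{1-\sigma c}-1\Bigr).$$
The left-hand side equals $\frac{\gamma\sigma}{1-\sigma^2}\bigl(1+2\sigma c+\sigma^2+2\partial_\sigma c\bigr)$. Hence
$$\partial_\sigma c=\frac{c^2-1}{1-\sigma c}.$$
The series $\cos\phi$ solves this equation with the same initial value. So $c=\cos\phi$ and $Le_2=\xi$.

Similarly,
$$s\partial_s\Phi=2+\frac4s\,w_0\,\cU'(w_0)=2-\frac2{r^2}.$$
We have $\partial_\sigma r=(\sigma-c)/r$, $\partial_\sigma\log\sin\phi=c/r$ and $\sigma c=1-r$. Therefore
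$$\sigma\partial_\sigma\log\frac{r^2}{\gamma^2\sin^2\phi}=\frac{2(\sigma^2-1+r)}{r^2}-2\sigma^2-\frac{2(1-r)}r=(1-\sigma^2)\Bigl(2-\frac2{r^2}\Bigr).$$
Thus the logarithms of the two sides of the formula for $e^\Phi$ have the same derivative. Both vanish at $\sigma=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{brackets}.}
By Proposition \ref{identify}, $Le=F(\xi)$. Writing subscripts for derivatives in $\theta$, we have
$$\frac{\Theta_g(F,\ldots,F)}{(3g)!}=\Bigl(-\frac{F_\theta^2\,F_{\theta\theta}}{4\sin^2\theta}\Bigr)^g .$$
Equation (\ref{kepler}) gives $d\theta=r\,d\phi$, and hence
$$\xi_\theta=-\frac{2\gamma\sin\phi}r,\qquad\xi_{\theta\theta}=-\frac{2\gamma(\cos\phi-\sigma)}{r^3},\qquad e^\Phi=\frac{4\sin^2\theta}{\xi_\theta^2}.$$
It follows that
$$-e^\Phi\,\frac{F_\theta^2F_{\theta\theta}}{4\sin^2\theta}=-F'(\xi)^2\bigl(F'(\xi)\xi_{\theta\theta}+F''(\xi)\xi_\theta^2\bigr)=\Omega,\qquad e^{-\Phi}\sin^2\theta\,d\theta=\gamma^2\,\frac{\sin^2\phi}r\,d\phi .$$
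For each monomial in the $\epsilon_m$, these expressions are analytic for small $\sigma$. For small real $\sigma$, the map $\theta\mapsto\phi$ is a diffeomorphism of $[0,\pi]$. Changing variable in (\ref{ansatz}) gives (\ref{Z}).
\hfill$\Box$

\section{Counting covers with double transpositions}\label{sec:count}

Let $\cN:=\sum N(\ba,b)\,\epsilon^\ba y^b$, which is homogeneous of degree $3g$. When $b+\sum a_m=3g$, the derivative $\partial_\epsilon^\ba\partial_y^b\cN$ is the number of covers counted by $N(\ba,b)$ with their branch points of each type numbered.

\begin{prop}\label{collision}
Suppose that the moving labels of $X$ consist of $a_m$ labels of index $m$, for each $m\geq2$, together with $b$ pairs $\{i,i'\}$ of labels of index $2$, where $b+\sum a_m=3g$. Then
$$\int_X\prod_{\{i,i'\}}(h_i+h_{i'})=\partial_\epsilon^\ba\bigl(2\partial_y+3\partial_{\epsilon_3}\bigr)^b\cN .$$
\end{prop}

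\begin{proof}
By (\ref{diagonal}) we must intersect the $b$ divisors $q_i=q_{i'}$. Let $f$ be a point of the intersection. Every special value of $f|_C$ is one of the points $q_j$ of $\cP$, and there are at most $3g+n$ of these. By (\ref{special}) there are exactly $3g+n$, and all are special values. So there is no further coincidence among the $q_j$. The target consists of the main component and $b$ bubbles, one for each pair. Moreover, each unpaired label $j$ lies on $C$, since otherwise $q_j$ would not be special. In particular, $f|_C$ is branched over each of the $b$ nodes.

Apart from components of degree $1$, the preimage of a bubble is one of the following:
\begin{enumerate}
\item[(i)] a double cover, unramified over the node;
\item[(ii)] a triple cover, totally ramified over the node;
\item[(iii)] two double covers, both ramified over the node.
\end{enumerate}
Case (i) is impossible, as $f|_C$ is branched over the node. In the other cases each component over the bubble contains a single node. So $C$ is the only component over the main component, and $f|_C$ has a triple point in case (ii) and a double transposition in case (iii). Conversely, every cover of $C$ with this ramification arises in this way.

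The intersection thus consists of finitely many points of boundary strata of codimension $b$, to which $X$ is transverse. Near such a point, $q_i=q_{i'}$ is cut out by the smoothing parameter $\tau$ of the corresponding node. We apply (\ref{local}). In case (ii) the cover of the bubble is unique and has no automorphisms, so it contributes $3$. In case (iii) there are two ways to assign the labels $i,i'$, the multiplicity is $4$, and there are $4$ automorphisms, so the contribution is $2$. Multiplying over the pairs gives the formula.
\end{proof}

\noindent\emph{Proof of Theorem \ref{maingen}.}
By symmetry, the integral in Proposition \ref{collision} is $2^b\int_Xh_J$, where $J$ contains one label from each pair. By Theorem \ref{brackets},
$$\int_Xh_J=\partial_\epsilon^\ba(\partial_s\partial_{\epsilon_2})^bZ\,\big|_{s=0}.$$
Since $Z$ is homogeneous of degree $3g$ in the $\epsilon_m$, we conclude that
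$$(\partial_s\partial_{\epsilon_2})^bZ\,\big|_{s=0}=\Bigl(\partial_y+\frac32\partial_{\epsilon_3}\Bigr)^b\cN\,\Big|_{y=0}$$
for all $b$. By Taylor's formula, $\exp(y\partial_s\partial_{\epsilon_2})Z|_{s=0}=\exp(\frac32y\partial_{\epsilon_3})\cN$, which is the assertion.
\hfill$\Box$

\vskip 5pt

\noindent\emph{Proof of Theorem \ref{main}.}
Take $n=0$ and $F=\epsilon_2U_2+\epsilon_3U_3$. Let $Z_k$ be the coefficient of $s^k\epsilon_2^k\epsilon_3^{3g-k}$ in $Z$. Setting $\epsilon_2=0$, $\epsilon_3=\alpha$ and $y=1$ in Theorem \ref{maingen}, we obtain
\begin{equation}\label{shift}
\sum_{b=0}^{3g}\fA_{g,b}\,\alpha^{3g-b}=\sum_{k=0}^{3g}k!\,Z_k\Bigl(\alpha-\frac32\Bigr)^{3g-k}.
\end{equation}
To compute $Z_k$, put $\epsilon_2=1$, $z=\gamma\epsilon_3$ and $c=\cos\phi$. Then $F'(\xi)=A:=1+2z(2c+\sigma)$ and $\Omega=\gamma\,\omega(z)$, where
$$\omega(z):=\frac{2A^2}{r^3}\Bigl((c-\sigma)A-4zr\sin^2\phi\Bigr).$$
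Lagrange inversion gives $[s^k]P=[\sigma^k](1-\sigma^2)\gamma^kP$ for every power series $P$. The total power of $\gamma$ is then $2+g+(3g-k)+k=4g+2$, so
\begin{equation}\label{Zk}
Z_k=[\sigma^kz^{3g-k}]\ (1-\sigma^2)\,e^{(2g+1)\sigma^2}\,\frac2\pi\int_0^\pi\omega(z)^g\,\frac{\sin^2\phi}r\,d\phi .
\end{equation}
The substitution $x=2c$, $\sigma=2t$, $z=1/(2u)$ turns $r$ into $1-tx$ and $\omega$ into $u^{-3}H$. Hence $Z_k=8^g4^{-k}W_{g,k}$. Expanding (\ref{shift}) in powers of $\alpha$ gives $\fA_{g,b}$, and setting $\alpha=1$ gives $\fB_g$.
\hfill$\Box$

\begin{rem}
For $g=n=1$ and $m_1=3$, Theorem \ref{maingen} gives $16$, $12$, $12$, $0$ alternating covers of degree $4$ with $b=0,1,2,3$ double transpositions. The first is the number $N_4$ of \cite{FMNP}. The last has to vanish, because a product of double transpositions in $S_4$ is never a $3$-cycle.
\end{rem}

\section{The growth of the number of alternating covers}

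\noindent\emph{Proof of Theorem \ref{growth}.}
Put $\Lambda:=64\sqrt e$ and $M_j:=(3g-j)!\,Z_{3g-j}$. Apply Cauchy's formula to (\ref{Zk}) on the circle $\sigma=\frac12e^{i\beta}$:
\begin{equation}\label{cauchy}
M_j=\frac{(3g-j)!}{\pi^2}\int_{-\pi}^\pi\int_0^\pi\frac{(1-\sigma^2)e^{\sigma^2}}r\Bigl(\frac{e^{2\sigma^2}}{\sigma^3}\Bigr)^g\sigma^j\,\bigl([z^j]\omega(z)^g\bigr)\sin^2\phi\,d\phi\,d\beta .
\end{equation}
On the domain of integration,
$$\tfrac12\leq|r|\leq\tfrac32,\qquad|r|^2-|c-\sigma|^2=\tfrac34\sin^2\phi,\qquad|e^{2\sigma^2}|=e^{1/2-\sin^2\beta}.$$
In particular $|c-\sigma|\leq|r|\,e^{-\sin^2\phi/6}$. So there is an absolute constant $B$ such that the coefficients of the cubic $\omega(z)$ are bounded in modulus by those of $2|r|^{-2}e^{-\sin^2\phi/6}(1+Bz)^3$. Up to an absolute constant, the integrand in (\ref{cauchy}) is therefore bounded by
\begin{equation}\label{bound}
\binom{3g}jB^j\,\Lambda^g\,|2r|^{-2g}\,e^{-g(\sin^2\beta+\sin^2\phi/6)}\sin^2\phi .
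\end{equation}
Since $|2r|\geq1$, we get, uniformly in $g$ and $j$,
\begin{equation}\label{uniform}
M_j=O\Bigl(\frac{B^j}{j!}\cdot\frac{(3g)!\,\Lambda^g}{g^2}\Bigr).
\end{equation}

Now fix $j$. By (\ref{bound}), only neighbourhoods of the two points $(\sigma,c)=\pm(\frac12,1)$ contribute to the leading term. They contribute equally, because the integrand is invariant under $(\sigma,c)\mapsto(-\sigma,-c)$. Near $\beta=\phi=0$ one finds
$$\frac{e^{2\sigma^2}}{\sigma^3}\,\omega(0)=\frac{2e^{2\sigma^2}(c-\sigma)}{\sigma^3(1-\sigma c)^3}=\Lambda\exp\Bigl(-3\beta^2-\frac52\phi^2+O(|\beta|^3+\phi^3)\Bigr).$$
At $\beta=\phi=0$ we have $\omega(z)/\omega(0)=(1+5z)^3$ and $(1-\sigma^2)e^{\sigma^2}/r=\frac32e^{1/4}$. Rescale $\beta$ and $\phi$ by $g^{-1/2}$. Then, pointwise,
$$\frac{(3g-j)!}{(3g)!}\,\sigma^j\,[z^j]\Bigl(\frac{\omega(z)}{\omega(0)}\Bigr)^g\longrightarrow\frac{(5/2)^j}{j!}.$$
Dominated convergence, justified by (\ref{bound}), yields
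$$\frac{g^2M_j}{(3g)!\,\Lambda^g}\longrightarrow\frac{(5/2)^j}{j!}\cdot\frac{3e^{1/4}}{\pi^2}\int_{-\infty}^\infty e^{-3\beta^2}d\beta\int_0^\infty\phi^2e^{-5\phi^2/2}d\phi=\frac{(5/2)^j}{j!}\cdot\frac{\sqrt{30}\,e^{1/4}}{50\pi}.$$
By (\ref{uniform}) we may sum over $j$ in (\ref{shift}). Thus, locally uniformly in $\alpha\in\mathbb C$,
$$\frac{g^2}{(3g)!\,\Lambda^g}\sum_b\fA_{g,b}\,\alpha^{3g-b}\longrightarrow\frac{\sqrt{30}}{50\,\pi e}\;e^{\frac52(\alpha-1)}.$$
At $\alpha=1$ this is the asymptotic formula for $\fB_g$. Dividing by it, we see that the probability generating function of the number $3g-b$ of $3$-cycles tends to $e^{\frac52(\alpha-1)}$.
\hfill$\Box$

\section{Odd covers with a given theta characteristic}\label{sec:spin}

Let $C_0$ be a general flag curve, formed by a rational curve $R$ and elliptic tails $E_1,\ldots,E_g$ attached at points $Q_1,\ldots,Q_g$. We use two results of \cite{FMNP}.
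\begin{enumerate}
\item (Theorem 3.1 there.) The fibre over $C_0$ of the space of odd admissible covers of degree $2g+1$ is finite and reduced. A point of it consists of a cover $f_j:E_j\to\bP^1$ of degree $d_j\in\{4,5\}$ for each $j$, together with a pencil on $R$. The cover $f_j$ has index $2d_j-5$ at $Q_j$ and three further triple points. The pencil on $R$ ranges over a finite set depending only on $(d_1,\ldots,d_g)$.
\item (Section 4 there, where the count is made separately for each theta characteristic.) For each value of $d_j$ there are $16$ choices of $f_j$, and each of the four theta characteristics of $E_j$ arises from exactly four of them.
\end{enumerate}

\noindent\emph{Proof of Theorem \ref{spin}.}
Take a general one-parameter smoothing of $C_0$ with regular total space. As $C_0$ has compact type, a theta characteristic $\vartheta$ of the general fibre has an aspect on each $E_j$. This aspect is $\vartheta_j((g-1)Q_j)$ for a theta characteristic $\vartheta_j$ of $E_j$. The map $\vartheta\mapsto(\vartheta_1,\ldots,\vartheta_g)$ is a bijection, being a map of torsors under $\prod_jE_j[2]$.

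By (1), each admissible cover over $C_0$ deforms to a unique odd cover $f$ of the general fibre, and all odd covers arise in this way. Fix $j$, and choose the coordinate on the target so that the meromorphic function $f$ on the total space restricts to $f_j$ on $E_j$. The relative differential $df$ restricts to $df_j$. So the closure of $\frac12\Div df$ cuts out $\frac12\Div df_j$ on $E_j\setminus\{Q_j\}$. Hence, if $\vartheta$ is the theta characteristic of $f$, then $\vartheta_j$ is that of $f_j$.

Once the degrees $d_j$ and the pencil on $R$ are fixed, (2) shows that each tuple $(\vartheta_1,\ldots,\vartheta_g)$ arises from $4^g$ of the $16^g$ choices of $(f_1,\ldots,f_g)$. So each $\vartheta$ arises from $4^{-g}\fA_{g,0}$ covers. The last assertion follows, as there are $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd theta characteristics.
\hfill$\Box$

\end{document}
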